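\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\I{\mathcal{I}}
\def\O{\mathcal{O}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\def\ahat{\widehat{\alpha}}
\def\rhat{\widehat{\reg}}

\begin{document}

\title{Asymptotic regularity and the Nagata-type conjecture\\ for subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be the ideal of $k$ generic linear spaces of codimension $c\ge 2$ in $\PP^n$. We prove that the asymptotic Castelnuovo--Mumford regularity and the Waldschmidt constant of $I$ both equal the largest root of an explicit polynomial, up to an error $O(k^{1/c-1})$. This establishes the Nagata-type conjecture of Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska up to a bounded number of subspaces, in all dimensions. The result also holds when the spaces intersect, and for mixed codimensions and multiplicities. It determines the regularity of the $m$th symbolic power of $I$ within a factor $(m+c-1)/m+o(1)$, uniformly in $m$.
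\end{abstract}

\noindent\textbf{Keywords:} Castelnuovo--Mumford regularity, subspace arrangements, symbolic powers, Waldschmidt constants, Nagata's conjecture

\section{Introduction}

The postulation of generic lines is known by a theorem of Hartshorne and Hirschowitz \cite{HH}. For $k$ generic linear spaces of higher dimension (see \cite{CCG}), much of the progress has concerned the regularity of their ideal $I$. Derksen and Sidman \cite{DS} proved $\reg(I)\le k$, and Conca and Tsakiris \cite{CT} lowered the slope of this bound. Hong, Huang and Tsakiris obtained a bound of order $\sqrt k$ in \cite{HHT1}. In \cite{HHT2} they showed that $k^{1/c}$ is the true order in codimension $c$, with upper and lower bounds whose ratio tends to $\binom{n+c-3}{c-1}$.

For forms that vanish on the spaces to high order, the basic invariants are the Waldschmidt constant and the asymptotic regularity,
\[
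\ahat(I)=\lim_{p\to\infty}\frac{\indeg(I^{(p)})}{p},\qquad
\rhat(I)=\lim_{p\to\infty}\frac{\reg(I^{(p)})}{p}.
\]
For $k\gg0$ disjoint generic spaces, Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska \cite[Conjecture C]{DHST} conjectured that $\ahat(I)$ is the largest real root of an explicit polynomial. The case of lines in $\PP^3$ goes back to \cite{GHV}. For points this is the asymptotic form of the conjectures of Nagata and Iarrobino, which was recently proved in \cite{OAI1,OAI2}; see also \cite{Ito}. In positive dimension the root is known to be an upper bound, attained for $(n-1)^{n-2}$ lines in $\PP^n$ \cite{DHST}. However, the general lower bounds in the literature known to us do not reach its leading term. For lines in $\PP^3$ the root is about $\sqrt{3k}$, while the bound of \cite{DFST} is $\lfloor\sqrt{2.5k}\rfloor$.

Here we locate both invariants, for generic arrangements of all dimensions, with an error that tends to zero. We work over $\CC$, and \emph{generic} means that the coefficients of the defining linear forms are algebraically independent over $\QQ$. Let $L_1,\dots,L_k\subset\PP^n$ be generic linear spaces of codimensions $2\le c_i\le n$, with ideals $P_i$. Let $m_1,\dots,m_k$ be positive integers and set $I=\bigcap_i P_i^{m_i}$, so that $I^{(p)}=\bigcap_i P_i^{pm_i}$. Writing $[s^n]$ for the coefficient of $s^n$, define
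\begin{equation}\label{eq:Lambda}
\Lambda(t)=[s^n]\; e^{ts}\prod_{i=1}^k\Big(e^{-m_is}\sum_{j=0}^{c_i-1}\frac{(m_is)^j}{j!}\Big),
\qquad
T=\max_{2\le q\le n}\Big(\sum_{i:\,c_i=q}m_i^q\Big)^{1/q}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $C$ with the following property. Put $c=\min c_i$, $m=\max m_i$ and $m'=\min m_i$, and suppose that $T\ge Cm^2/m'$. Then $\Lambda$ has a real root. Its largest real root $\tau$ satisfies $T/C\le\tau\le CT$ and
\[
\tau-\frac{Cm^c}{T^{c-1}}\;\le\;\ahat(I)\;\le\;\tau\;\le\;\rhat(I)\;\le\;\tau+\frac{Cm^c}{T^{c-1}}.
\]
\end{theorem}

For $k$ reduced spaces of the same codimension $c$, write $I_k$ for the ideal and $\tau_k$ for the root. When the spaces are disjoint, that is when $2c>n$, we have
\[
n!\,\Lambda(t)=t^n-k\sum_{j=0}^{n-c}\binom nj(t-1)^j .
\]
This is the polynomial of \cite{DHST}, and the conjecture says that $\ahat(I_k)=\tau_k$ for $k\gg0$.

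\begin{corollary}\label{cor:pure}
Fix $2\le c\le n$. There is an integer $N$ such that for all large $k$
\[
\tau_{k-N}\le\ahat(I_k)\le\tau_k\le\rhat(I_k)\le\tau_{k+N}.
\]
Both invariants equal $\tau_k+O(k^{1/c-1})$. Moreover $\tau_k\sim\rho\,k^{1/c}$, where $\rho$ is the largest real root of $[s^n]\exp(xs-s^c/c!)$.
\end{corollary}

For example, both invariants are equal to
\begin{align*}
&\sqrt{3k}-\tfrac13+O(k^{-1/2}) &&\text{for lines in }\PP^3,\\
&\sqrt{(3+\sqrt6)k}-\sqrt{2/3}+O(k^{-1/2}) &&\text{for planes in }\PP^4 .
\end{align*}
Corollary \ref{cor:pure} does not give the conjectured equality: it leaves an uncertainty of $N$ subspaces. For intersecting spaces it supplies the analogue of the conjectured value, and proves it to the same precision. The theorem also controls each individual symbolic power.

\begin{corollary}\label{cor:finite}
Fix $2\le c\le n$. There are numbers $\varepsilon_k=O(k^{1/c-1})$ such that, for all large $k$ and every $m\ge1$,
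\[
m(\tau_k-\varepsilon_k)\le\indeg(I_k^{(m)})\le\reg(I_k^{(m)})\le(m+c-1)(\tau_k+\varepsilon_k).
\]
The Hilbert function of $I_k^{(m)}$ equals its Hilbert polynomial in all degrees $d\ge(m+c-1)(\tau_k+\varepsilon_k)-n$.
\end{corollary}

For $m=1$ the ratio of these bounds tends to $c$, whatever the ambient dimension. For $c=2$ the number $\rho$ is the largest zero of the Hermite polynomial $He_n$, so $\reg(I_k)\le4\sqrt{nk}$ for large $k$. The bound of \cite{HHT1} is about $(n-1)\sqrt{2k}$.

The proof shows that a divisor class which is effective on the blow-up of the arrangement becomes nef, up to a tiny change of degree, once boundedly many subspaces are deleted. Otherwise there are negative curves, and all of them lie in a locus cut out in polynomially bounded degree. A suitable component of this locus must depend on many of the subspaces. Exchanging those with the deleted ones then produces more components than B\'ezout's theorem allows.

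Several ingredients have precedents. For points, bounds of comparable precision are due to Xu \cite{Xu} and K\"uchle \cite{Ku}. Permuting very general points to produce conjugate curves is familiar from Seshadri constants on surfaces \cite{Sz}. Finding a common component in an increasing chain of loci is the device of \cite{Fa,EKL}. Upper bounds for Waldschmidt constants by roots of asymptotic Hilbert polynomials appear in \cite{DHST,DFT}.

We collect notation and known results in \S\ref{sec:prelim}, prove Theorem \ref{thm:main} in \S\ref{sec:main}, and derive the corollaries in \S\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

An \emph{arrangement} is a finite family $\A=(L_i,m_i)_{i\in A}$ of generic linear spaces of codimensions $c_i\in[2,n]$, with positive rational \emph{weights} $m_i$. Each $L_i$ comes with $c_i$ chosen linear forms that define it. We define $\Lambda$ by \eqref{eq:Lambda}, and write $\tau(\A)$ for its largest real root when there is one.

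We let $\alpha(\A)$ be the infimum of the ratios $d/p$ such that some non-zero form of degree $d$ has multiplicity at least $pm_i$ along each $L_i$. For integer weights, $\alpha(\A)=\ahat(I)\le\indeg(I)$.

Intersecting with a hyperplane $H_0$ defined over $\QQ$, and discarding the $L_i$ that are points, gives an arrangement $\overline\A$ in $H_0\cong\PP^{n-1}$.

\subsection{Automorphisms of $\CC$}\label{ss:aut}

Automorphisms of the field $\CC$ act on closed subsets of products of projective spaces. They preserve inclusions, irreducibility, dimension and multidegree.

Let $F\subset\CC$ be a countable field. A list of linear forms is \emph{generic over $F$} if its coefficients are algebraically independent over $F$. Any such list is carried to any other of the same length by an automorphism fixing $F$. In particular, the invariants in this paper depend only on $n$ and on the pairs $(c_i,m_i)$.

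For $\Sigma\subseteq A$, let $F_\Sigma$ be the algebraic closure of the field generated by the coefficients of the forms defining the $L_i$ with $i\in\Sigma$. Algebraic independence gives $F_\Sigma\cap F_{\Sigma'}=F_{\Sigma\cap\Sigma'}$, and every variety has a smallest field of definition. So for a variety $Z\subseteq\PP^n$ defined over $F_A$, there is a smallest $\Sigma$ such that $Z$ is defined over $F_\Sigma$. We call it the \emph{support} of $Z$.

If a closed set is stable under all automorphisms fixing $F_\Sigma$, then it is defined over $F_\Sigma$, and so are its irreducible components.

\subsection{The blow-up}

Let $B\subset\PP^n\times\prod_i\PP^{c_i-1}$ be the fibre product over $\PP^n$ of the blow-ups along the $L_i$, with projection $\pi:B\to\PP^n$. Let $H$ be the pull-back of the hyperplane class and $E_i=\pi^{-1}(L_i)$. The class $H-E_i$ is the pull-back of the hyperplane class of $\PP^{c_i-1}$, so it is nef. Put
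\begin{equation}\label{eq:D}
D(t)=tH-\sum_i m_iE_i=\Big(t-\sum_i m_i\Big)H+\sum_i m_i(H-E_i).
\end{equation}
This class is ample for $t>\sum_i m_i$. Let $\sigma(\A)$ be the least $t$ for which $D(t)$ is nef. Then $D(t)$ is ample for every $t>\sigma(\A)$. Multiplying all weights by a constant multiplies $\alpha$, $\sigma$ and $\tau$ by that constant.

The forms defining those $L_i$ that pass through a given point are linearly independent. Hence $\pi$ is locally a product of blow-ups of affine spaces at the origin and of an identity map. The following standard facts result.

\begin{enumerate}
\item[(B1)] $B$ is smooth and irreducible, and $K_B=-(n+1)H+\sum_i(c_i-1)E_i$.
\item[(B2)] For integer weights, the sheaf $\I$ of $I$ satisfies $\I\O_B=\O_B(-\sum_i m_iE_i)$, and $H^q(B,D(d))=H^q(\PP^n,\I(d))$ for all $q$ and $d$.
\item[(B3)] $\pi^{-1}(H_0)$ is the blow-up associated with $\overline\A$. For integer weights, $\I|_{H_0}$ is the ideal sheaf associated with $\overline\A$.
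\end{enumerate}

\begin{lemma}\label{lem:volume}
$D(t)^n=n!\,\Lambda(t)$.
\end{lemma}

\begin{proof}
Let $h$ and $\xi_i$ be the hyperplane classes of $\PP^n$ and $\PP^{c_i-1}$, and let $Q_i$ be the tautological quotient bundle on $\PP^{c_i-1}$. The variety $B$ is the zero scheme, of the expected codimension, of a section of $\bigoplus_i\O(1)\boxtimes Q_i$. Its class is therefore $\prod_i\sum_{j<c_i}h^j\xi_i^{c_i-1-j}$.

Multiply this class by $e^{D(t)}=e^{(t-\sum m_i)h}\prod_ie^{m_i\xi_i}$ and integrate. The integral of $\xi_i^{c_i-1-j}e^{m_i\xi_i}$ over $\PP^{c_i-1}$ is $m_i^j/j!$, so the result is $\Lambda(t)$.
\end{proof}

\begin{lemma}\label{lem:delete}
Deleting a member of $\A$ does not increase $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $D(t)$ is negative on a curve $\Gamma$ in the blow-up of the smaller arrangement. Choose the additional space generic over a field of definition of $\Gamma$ and of the other spaces. Having codimension at least $2$, it misses $\pi(\Gamma)$. So $\Gamma$ lifts to the larger blow-up, and $D(t)$ is still negative on it.
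\end{proof}

\subsection{Regularity}

The next lemma is the usual application of Kodaira vanishing, as in \cite{BEL}. Its last assertion is a case of the main theorem of \cite{CEL}.

\begin{lemma}\label{lem:kodaira}
Suppose that the weights are integers, and let $\sigma^+$ be the value of $\sigma$ for the weights $m_i+c_i-1$. Then $H^q(\PP^n,\I(d))=0$ for $q>0$ and $d>\sigma^+-n-1$. If $\A$ is not empty, then
\[
\sigma(\A)\le\reg(I)\le\sigma^+\qquad\text{and}\qquad\rhat(I)=\sigma(\A).
\]
\end{lemma}

\begin{proof}
By (B1), the class $D(d)-K_B$ is ample for $d+n+1>\sigma^+$. Kodaira's theorem and (B2) give the vanishing. Since $I$ is saturated, it follows that $\reg(I)\le\lfloor\sigma^+\rfloor$. The sheaf $\I(\reg(I))$ is globally generated, so $D(\reg(I))$ is nef.

Because each $H-E_i$ is nef, we have $\sigma^+\le\sigma(\A)+\sum_i(c_i-1)$. Applying the two bounds to the weights $pm_i$ gives the value of $\rhat(I)$.
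\end{proof}

\subsection{Two degree bounds}

Ein, Lazarsfeld and Smith \cite[Theorem A]{ELS} proved that the ideal $J$ of any non-empty proper closed subset of $\PP^n$ satisfies $J^{(ne)}\subseteq J^e$ for all $e\ge1$. Comparing degrees gives the following.

\begin{proposition}\label{prp:ELS}
Suppose that a non-zero form of degree $d$ has multiplicity at least $ne$ at every point of a closed set $W\subset\PP^n$. Then some non-zero form of degree at most $d/e$ vanishes on $W$.
\end{proposition}

The zero set of a space of forms of one degree is already the zero set of $n+1$ general members. So the refined B\'ezout theorem \cite[Example 12.3.1]{Fu} gives the following.

\begin{proposition}\label{prp:bezout}
A subset of $\PP^n$ cut out by forms of degree $\delta\ge1$ has at most $\delta^{n+1}$ irreducible components.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

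In \S\S\ref{ss:negative}--\ref{ss:count} we bound $\sigma$ by the value of $\alpha$ for a slightly larger arrangement. In \S\S\ref{ss:sandwich}--\ref{ss:root} we study the root $\tau$. The two parts are combined in \S\ref{ss:induction} by induction on $n$.

\subsection{Negative curves inside a subvariety}\label{ss:negative}

A subvariety that does not depend on the arrangement is no worse than a hyperplane, in the following sense.

\begin{lemma}\label{lem:slack}
Let $Z\subsetneq\PP^n$ be a closed set defined over a countable field $F$. Let $\Sigma\subseteq A$ be such that the forms defining the $L_i$ with $i\notin\Sigma$ are generic over $F$. If $D(t)\cdot\Gamma<0$ for an irreducible curve $\Gamma\subseteq\pi^{-1}(Z)$, then
\[
t<\sigma(\overline\A)+\sum_{i\in\Sigma}m_i .
\]
\end{lemma}

\begin{proof}
Delete the members indexed by $\Sigma$ and put $t'=t-\sum_{i\in\Sigma}m_i$. Then $D(t)$ is the sum of the nef class $\sum_{i\in\Sigma}m_i(H-E_i)$ and the pull-back of the class $D(t')$ of the smaller arrangement. So the image of $\Gamma$ in the smaller blow-up is a curve on which $D(t')$ is negative. By Lemma \ref{lem:delete} we may therefore assume $\Sigma=\emptyset$.

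Choose coordinates over $\QQ$ with $(1:0:\dots:0)\notin Z$, and set
\[
g_u(x_0:x_1:\dots:x_n)=(ux_0:x_1:\dots:x_n).
\]
The map $(z,u)\mapsto g_u(z)$ is a morphism on $Z\times\mathbb A^1$. Thus the sets $Z_u=g_u(Z)$ form a closed family over $\mathbb A^1$, and $Z_0$ lies in the hyperplane $H_0=\{x_0=0\}$.

Let $u$ be a non-zero rational number. As $\ell$ runs through the defining forms of the arrangement, the forms $\ell\circ g_u$ are again generic over $F$. Choose an automorphism $\psi$ of $\CC$ that fixes $F$ and carries each $\ell$ to $\ell\circ g_u$. Then $(g_u\times\mathrm{id})(\psi\Gamma)$ is a curve in $B$. It lies over $Z_u$ and has the same multidegree as $\Gamma$.

The Chow variety of effective $1$-cycles on $B$ with this multidegree is projective. Hence the set of $u\in\mathbb A^1$ for which such a cycle is supported in $\pi^{-1}(Z_u)$ is closed. This set is infinite, so it contains $0$. Therefore $D(t)$ is not nef on $\pi^{-1}(H_0)$, and (B3) gives $t<\sigma(\overline\A)$.
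\end{proof}

\subsection{One hypersurface through all negative curves}\label{ss:hyp}

In this subsection and the next we fix two arrangements $\A\subseteq\A'$, indexed by $A\subseteq A'$. We assume that the weights of $\A$ lie in $[\mu,1]$, where $\mu>0$, and we fix a real number $t$.

A \emph{placement} in a subset $A''\subseteq A'$ is an injection $\iota:A\to A''$ such that $c_{\iota(i)}=c_i$ and $m_{\iota(i)}\ge m_i$ for all $i$. The arrangement $(L_{\iota(i)},m_i)_{i\in A}$ has the same numerical data as $\A$. A subset of $\PP^n$ is \emph{$\iota$-negative} if it is the image of an irreducible curve, in the blow-up of this arrangement, on which $D(t)$ is negative. By \eqref{eq:D}, the class $D(t)$ is non-negative on curves contracted by $\pi$. So $\iota$-negative sets are irreducible curves.

\begin{lemma}\label{lem:hypersurface}
Let $0<\epsilon<1$. Suppose that $(1-\epsilon)t>\alpha(\A')$ and $t\ge\sigma(\overline\A)+1$. Then there is a non-zero form of degree $\delta=\lfloor nt/(\epsilon\mu)\rfloor$ that vanishes on every $\iota$-negative curve, for every placement $\iota$ in $A'$.
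\end{lemma}

\begin{proof}
Choose a non-zero form $f$ of degree $d\le(1-\epsilon)tp$ with multiplicity at least $pm_i$ along $L_i$ for all $i\in A'$. Replacing $f$ by a power, we can take $p$ as large as we wish.

Let $\gamma=\pi(\Gamma)$ be $\iota$-negative. Lemma \ref{lem:slack}, applied to $Z=L_{\iota(i)}$ and $\Sigma=\{i\}$, shows that $\Gamma$ lies in none of the divisors $E_i$.

Let $g$ be a partial derivative of $f$ of order at most $\epsilon\mu p$. Its multiplicity along $L_{\iota(i)}$ is at least $pm_i-\epsilon\mu p\ge(1-\epsilon)pm_i$. Suppose that $g$ does not vanish on $\gamma$. Then
\[
\pi^*\mathrm{div}(g)-(1-\epsilon)p\sum_i m_iE_i
\]
is an effective $\RR$-divisor whose support does not contain $\Gamma$. Since $\deg g\le(1-\epsilon)tp$, we get $D(t)\cdot\Gamma\ge0$, a contradiction. So all such derivatives vanish on $\gamma$, and $f$ has multiplicity greater than $\epsilon\mu p$ at every point of $\gamma$.

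Put $e=\lfloor\epsilon\mu p/n\rfloor$, and let $W$ be the set of points where $f$ has multiplicity at least $ne$. It contains all the curves in question. For large $p$ we have $d/e\le nt/(\epsilon\mu)$, and Proposition \ref{prp:ELS} applies.
\end{proof}

\subsection{Counting conjugates}\label{ss:count}

Call a member of $\A'\setminus\A$ a \emph{spare} if its weight is at least the weight of every member of $\A$ of the same codimension. We say that $\A'$ \emph{has $N$ spares} over $\A$ if it has at least $N$ spares in each codimension that occurs in $\A$. The next proposition is the heart of the proof.

\begin{proposition}\label{prp:key}
Let $j$ and $b$ be positive integers and let $0<\epsilon<1$. Suppose that $\A'$ has $(n-1)j$ spares over $\A$, and that
\[
(1-\epsilon)t>\alpha(\A'),\qquad t\ge\sigma(\overline\A)+nb,\qquad \binom bj>\Big(\frac{nt}{\epsilon\mu}\Big)^{n+1}.
\]
Then $\sigma(\A)\le t$.
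\end{proposition}

\begin{proof}
Suppose that $D(t)$ is not nef. Then there is a negative curve for the identity placement.

Choose disjoint sets $R_1,\dots,R_{n-1}\subseteq A'\setminus A$, each consisting of $j$ spares in every codimension that occurs in $\A$. For $0\le p\le n-1$ put $A_p=A\cup R_1\cup\dots\cup R_p$. Let $\mathcal C_p$ be the set of curves that are $\iota$-negative for some placement $\iota$ in $A_p$. Let $Y_p$ be the common zero set of the forms of degree $\delta=\lfloor nt/(\epsilon\mu)\rfloor$ that vanish on all curves of $\mathcal C_p$. By Lemma \ref{lem:hypersurface},
\[
Y_0\subseteq Y_1\subseteq\dots\subseteq Y_{n-1}\subsetneq\PP^n .
\]
Every automorphism of $\CC$ fixing $F_{A_p}$ preserves $\mathcal C_p$, and hence $Y_p$. So the irreducible components of $Y_p$ have support in $A_p$.

Let $d_p$ be the largest dimension of a component of $Y_p$ that contains a curve of $\mathcal C_p$. Then
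\[
1\le d_0\le d_1\le\dots\le d_{n-1}\le n-1 ,
\]
so $d_p=d_{p+1}$ for some $p\le n-2$. Fix a component $Z$ of $Y_p$ of dimension $d_p$ that contains an $\iota$-negative curve, where $\iota$ is a placement in $A_p$. Let $\Sigma\subseteq A_p$ be the support of $Z$.

The forms of the spaces indexed by $\iota(A)\setminus\Sigma$ are generic over $F_\Sigma$, and the weights of $\A$ are at most $1$. Lemma \ref{lem:slack} therefore gives
\[
t<\sigma(\overline\A)+|\Sigma\cap\iota(A)| .
\]
Hence $|\Sigma\cap\iota(A)|>nb$. It follows that $\Sigma$ contains a set $\Sigma_0$ of $b$ indices with a common codimension $q$ that occurs in $\A$. Let $R\subseteq R_{p+1}$ index the $j$ spares of codimension $q$.

For each subset $J\subseteq\Sigma_0$ of size $j$, choose a permutation $w_J$ of $A'$ that exchanges $J$ with $R$ and fixes all other indices. Choose an automorphism $\psi_J$ of $\CC$ that permutes the defining forms according to $w_J$.

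If $\iota'$ is a placement in $A_p$, then $w_J\circ\iota'$ is a placement in $A_{p+1}$, because $R$ consists of spares. Moreover $\psi_J$ carries $\iota'$-negative curves to $(w_J\circ\iota')$-negative curves. Thus $\psi_J(\mathcal C_p)\subseteq\mathcal C_{p+1}$, and consequently $\psi_J(Y_p)\subseteq Y_{p+1}$.

The variety $\psi_J(Z)$ is irreducible, lies in $Y_{p+1}$, contains a curve of $\mathcal C_{p+1}$, and has dimension $d_p=d_{p+1}$. By the definition of $d_{p+1}$, it is a component of $Y_{p+1}$. Its support is $w_J(\Sigma)=(\Sigma\setminus J)\cup R$, and this set determines $J$. So $Y_{p+1}$ has at least $\binom bj>\delta^{n+1}$ components, contradicting Proposition \ref{prp:bezout}.
\end{proof}

\subsection{The root lies between the two thresholds}\label{ss:sandwich}

\begin{lemma}\label{lem:sandwich}
Suppose that $\tau(\A)$ exists and that $\tau(\A)\ge\sigma(\overline\A)$. Then $\alpha(\A)\le\tau(\A)\le\sigma(\A)$.
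\end{lemma}

\begin{proof}
For $t>\sigma(\A)$ the class $D(t)$ is ample, so $\Lambda(t)>0$ by Lemma \ref{lem:volume}. This gives the second inequality.

For the first, we may assume that the weights are integers. Let $t>\tau(\A)$ be rational, and let $p$ be large with $pt$ an integer. Let $\I_p$ be the ideal sheaf for the weights $pm_i$. Since $t>\sigma(\overline\A)$, Lemma \ref{lem:kodaira} applied on $H_0$ gives $H^q(\I_p|_{H_0}(d))=0$ for $q>0$ and $d\ge pt$. The sequences
\[
0\to\I_p(d-1)\to\I_p(d)\to\I_p|_{H_0}(d)\to0
\]
and Serre vanishing then give $H^q(\I_p(pt))=0$ for $q\ge2$. By (B2), asymptotic Riemann--Roch on $B$ and Lemma \ref{lem:volume},
\[
h^0(\I_p(pt))\ge\chi(B,pD(t))=\Lambda(t)p^n+O(p^{n-1})>0 .
\]
Hence $\alpha(\A)\le t$.
\end{proof}

\subsection{The root for large arrangements}\label{ss:root}

For $v=(v_2,\dots,v_n)\in\RR^{n-1}$ and $0\le p\le n$, set
\[
G_p(x;v)=[s^p]\exp\Big(xs-\sum_{q=2}^n v_qs^q\Big).
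\]
This is a polynomial in $x$ with leading term $x^p/p!$, and it depends only on $v_2,\dots,v_p$. Differentiating the generating function in $x$ and in $s$ gives
\begin{equation}\label{eq:rec}
G_p'=G_{p-1},\qquad pG_p=xG_{p-1}-\sum_{q=2}^p qv_qG_{p-q}.
\end{equation}
Let $\rho_p(v)$ denote the largest real root of $G_p(\,\cdot\,;v)$, when there is one.

\begin{lemma}\label{lem:roots}
Suppose that all $v_q\ge0$. Then $\rho_1(v),\dots,\rho_n(v)$ exist and are non-negative. If $v\ne0$, then $\rho_n(v)>\rho_{n-1}(v)$, and $\rho_n$ is defined and real analytic on a neighbourhood of $v$ in $\RR^{n-1}$.
\end{lemma}

\begin{proof}
We show by induction on $p$ that $\rho_p=0$ if $v_2=\dots=v_p=0$, and that $\rho_p>\rho_{p-1}$ otherwise. We have $G_1=x$. If $p\ge2$ and $v_2=\dots=v_{p-1}=0$, then $G_p=x^p/p!-v_p$ and the claim is clear.

In the remaining case $p\ge3$, and by induction $\rho_{p-1}>\rho_{p-2}\ge\dots\ge\rho_1$. So $G_{p-q}(\rho_{p-1})>0$ for $2\le q\le p$, and \eqref{eq:rec} gives $G_p(\rho_{p-1})<0$. Since $G_p'>0$ on $(\rho_{p-1},\infty)$, the polynomial $G_p$ has exactly one root in that interval.

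Now let $v\neq0$ and fix $x_0$ strictly between $\rho_{n-1}(v)$ and $\rho_n(v)$. For $w$ close to $v$ we still have $G_n(x_0;w)<0$, and $G_{n-1}(x;w)>0$ for all $x\ge x_0$. So $G_n(\,\cdot\,;w)$ has exactly one root in $(x_0,\infty)$, and that root is simple. The implicit function theorem finishes the proof.
\end{proof}

To relate these polynomials to $\Lambda$, note that
\[
\log\Big(e^{-s}\sum_{j<q}\frac{s^j}{j!}\Big)=-\frac{s^q}{q!}+\text{higher order terms}.
\]
Thus $\Lambda(t)=G_n(t;u)$, where $u=u(\A)$ is a sum of contributions from the members of $\A$. The member $(L_i,m_i)$ contributes to $u_q$ nothing if $q<c_i$, the amount $m_i^q/q!$ if $q=c_i$, and $O(m_i^q)$ if $q>c_i$. Put $\lambda_q=\sum_{c_i=q}m_i^q$. When all weights are at most $1$, we obtain
\begin{equation}\label{eq:u}
u_q=\frac{\lambda_q}{q!}+O\Big(\sum_{p<q}\lambda_p\Big).
\end{equation}
Finally, for any $T>0$, substituting $s/T$ for $s$ gives
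\begin{equation}\label{eq:scale}
\Lambda(t)=T^n\,G_n\big(t/T;\;(u_q/T^q)_q\big).
\end{equation}

\subsection{Induction on the dimension}\label{ss:induction}

Consider a sequence of arrangements $\A_\nu$ in $\PP^n$ and a sequence of real numbers $T_\nu\to\infty$. We say that $(\A_\nu,T_\nu)$ \emph{converges to} $v=(v_2,\dots,v_n)$ if the weights of $\A_\nu$ lie in $[1/T_\nu,1]$ and
\[
\frac{\lambda_q(\A_\nu)}{q!\,T_\nu^q}\longrightarrow v_q\qquad(2\le q\le n).
\]
We drop the index $\nu$ from now on. Implied constants may depend on the sequence.

\begin{proposition}\label{prp:sequence}
Suppose that $(\A,T)$ converges to $v$, and that all codimensions are at least $c$, where $c\ge2$.
\begin{enumerate}
\item[(a)] We have $\sigma(\A)\le(\rho_n(v)+o(1))T$.
\item[(b)] If $v\ne0$, then $\tau(\A)$ eventually exists, $\tau(\A)/T\to\rho_n(v)$, and
\[
\tau(\A)-O(T^{1-c})\le\alpha(\A)\le\tau(\A)\le\sigma(\A)\le\tau(\A)+O(T^{1-c}).
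\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=1$ every arrangement is empty and $\sigma=0$, so the statement holds. Let $n\ge2$ and assume (a) in dimension $n-1$.

We first prove (b). Here $c\le n$, because $v\neq0$. Put
\[
j=2(n+1)(n+3)+1,\qquad N=(n-1)j .
\]
Form $\A^+$ by adding $N$ generic spaces of weight $1$ in each codimension from $c$ to $n$. Form $\A^-$ by deleting the $N$ heaviest members of $\A$ in each codimension, or all of them if there are fewer than $N$. Then $\A^+$ has $N$ spares over $\A$, and $\A$ has $N$ spares over $\A^-$.

All three sequences converge to $v$. By \eqref{eq:u}, in each case $(u_q/T^q)_q\to v$. The three values of $u_q$ are equal for $q<c$ and differ by $O(1)$ for $q\ge c$. So the three vectors $(u_q/T^q)_q$ differ by $O(T^{-c})$. By \eqref{eq:scale} and Lemma \ref{lem:roots}, the three roots eventually exist, and
\begin{equation}\label{eq:taus}
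\tau(\A)=(\rho_n(v)+o(1))T,\qquad \tau(\A^\pm)=\tau(\A)+O(T^{1-c}).
\end{equation}

Let $\B$ be any one of the three sequences. Its hyperplane sections converge to $(v_2,\dots,v_{n-1})$, so by induction
\begin{equation}\label{eq:gap}
\sigma(\overline\B)\le(\rho_{n-1}(v)+o(1))T .
\end{equation}
Since $\rho_{n-1}(v)<\rho_n(v)$, Lemma \ref{lem:sandwich} eventually applies and gives
\begin{equation}\label{eq:sand}
\alpha(\B)\le\tau(\B)\le\sigma(\B).
\end{equation}

Now let $(\B,\B')$ be either $(\A,\A^+)$ or $(\A^-,\A)$. Set
\[
\mu=1/T,\qquad \epsilon=T^{-n},\qquad b=\lceil\sqrt T\rceil,\qquad
t_0=\max\Big\{\frac{\alpha(\B')}{1-\epsilon},\;\sigma(\overline\B)+nb\Big\}.
\]
By \eqref{eq:taus}--\eqref{eq:sand} we have $t_0=O(T)$. For large $T$ and every $t$ with $t_0<t\le T^2$,
\[
\Big(\frac{nt}{\epsilon\mu}\Big)^{n+1}\le n^{n+1}T^{(n+1)(n+3)}<\binom bj ,
\]
because $\binom bj$ grows like $T^{j/2}$. Proposition \ref{prp:key} therefore gives $\sigma(\B)\le t_0$.

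On the other hand, \eqref{eq:taus}--\eqref{eq:sand} and the inequality $\rho_{n-1}(v)<\rho_n(v)$ show that eventually $\sigma(\overline\B)+nb<\tau(\B)\le\sigma(\B)$. So $t_0$ is the first of the two numbers in its definition, and
\[
(1-\epsilon)\,\sigma(\B)\le\alpha(\B').
\]
Combining this with \eqref{eq:sand} for the two pairs, we obtain
\[
\sigma(\A)\le\frac{\tau(\A^+)}{1-\epsilon},\qquad \alpha(\A)\ge(1-\epsilon)\,\tau(\A^-).
\]
Since $\epsilon T\le T^{1-c}$, part (b) follows from \eqref{eq:taus}.

Part (a) follows from (b) when $v\ne0$. When $v=0$, fix $\eta>0$ and add $\lfloor\eta T^n\rfloor$ generic points of weight $1$. The new sequence converges to $(0,\dots,0,\eta/n!)$, where $\rho_n$ takes the value $\eta^{1/n}$. By (b) and Lemma \ref{lem:delete}, $\limsup\sigma(\A)/T\le\eta^{1/n}$. Letting $\eta\to0$ proves (a).
\end{proof}

\subsection{Conclusion}

Suppose that no constant $C$ works in Theorem \ref{thm:main}. Then for each positive integer $\nu$ there is an arrangement with $T\ge\nu m^2/m'$ for which the conclusion fails with $C=\nu$.

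Divide its multiplicities by $m$ and put $T_\nu=T/m$. Then $T_\nu\ge\nu$, the weights lie in $[1/T_\nu,1]$, and $\max_q\lambda_q/T_\nu^q=1$. After passing to a subsequence, $c$ is constant and the sequence converges to some $v\ne0$.

Apply Proposition \ref{prp:sequence}(b) and multiply by $m$. We have $\rho_n(v)>0$ by Lemma \ref{lem:roots}, and $\rhat(I)=\sigma$ by Lemma \ref{lem:kodaira}. So the conclusion of the theorem holds along the subsequence with a fixed constant. This contradiction proves Theorem \ref{thm:main}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:pure}}

Here $T=k^{1/c}$, so Theorem \ref{thm:main} shows that both invariants are within $Ck^{1/c-1}$ of $\tau_k$.

We have $u_q=a_qk$ for constants $a_q$, with $a_q=0$ for $q<c$ and $a_c=1/c!$. Thus $u_q/T^q=a_q(k^{-1/c})^{q-c}$ for $q\geq c$. By \eqref{eq:scale} and Lemma \ref{lem:roots}, for large $k$
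\[
\tau_k=k^{1/c}\,\Phi(k^{-1/c}),
\]
where $\Phi$ is analytic near $0$ and $\Phi(0)=\rho>0$. As a function of the real variable $k$, this expression has derivative $(\rho/c+o(1))k^{1/c-1}$. Any integer $N>cC/\rho$ therefore has the required property. \qed

\medskip
The two examples in the introduction come from expanding the largest roots of
\[
t^3-3kt+2k\qquad\text{and}\qquad t^4-6kt^2+8kt+3k^2-6k .
\]
These are the polynomials $n!\,\Lambda(t)$ for $c=2$ and $n=3,4$.

\subsection{Proof of Corollary \ref{cor:finite}}

Take $\varepsilon_k=Ck^{1/c-1}$. The lower bound follows from $\indeg(I_k^{(m)})\ge m\,\ahat(I_k)$.

Next apply Lemma \ref{lem:kodaira} with all weights equal to $m$. By homogeneity,
\[
\sigma^+=(m+c-1)\,\rhat(I_k)\le(m+c-1)(\tau_k+\varepsilon_k).
\]
This gives the upper bound on the regularity. In the stated degrees all higher cohomology of the ideal sheaf vanishes, so the Hilbert function equals the Hilbert polynomial there. \qed

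\medskip
For $c=2$ we have $[s^n]\exp(xs-s^2/2)=He_n(x)/n!$. The zeros of $He_n$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{n-1}$. Hence $\rho<2\sqrt n$, and the case $m=1$ of Corollary \ref{cor:finite} gives $\reg(I_k)\le4\sqrt{nk}$ for large $k$.

\end{document}
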